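\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\MIS}{\textsc{MIS}}

\title{A Short Proof of the $W[1]$-Hardness of\\ Independent Set in $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Bousquet, Charbit, Thomass\'e and Watrigant proved that
\textsc{Maximum Independent Set} is $W[1]$-hard even when $K_{1,4}$, finitely
many cycles of length at least four, and finitely many trees with two branching
vertices are all forbidden as induced subgraphs. We give a simpler proof of this
theorem, by a direct reduction from \textsc{Clique}. Each vertex of the solution
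is chosen along one cycle of cliques, every two cycles share a path, and a single
lexicographic comparison defines all edges between cliques. One lemma on
triangle-free induced subgraphs then excludes the three families. We also show
that, applied to constraint graphs of maximum degree three, the reduction has
linear parameter and preserves constant gaps.
\end{abstract}

\section{Introduction}

The \textsc{Maximum Independent Set} problem (\MIS) asks whether a graph has $k$
pairwise non-adjacent vertices. With $k$ as the parameter it is
$W[1]$-complete~\cite{DF95}, and one would like to know which forbidden induced
subgraphs make it easier. For classical complexity, few of them can help, as
Alekseev deduced from the edge subdivisions of Poljak.

\begin{theorem}[\cite{Ale82,Pol74}]
If a connected graph $H$ is not a path or a subdivided claw, then \MIS{} is
$NP$-hard in $H$-free graphs.
\end{theorem}

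A parameterized analogue has to allow triangles, because Ramsey's theorem makes
\MIS{} fixed-parameter tractable when a clique is forbidden. Dabrowski, Lozin,
M\"uller and Rautenbach~\cite{DLMR12} found further tractable cases and left
$H=C_4$ open. Hermelin, Mnich and van Leeuwen~\cite{HML14} proved $W[1]$-hardness
for $H=K_{1,4}$. Bonnet, Bousquet, Charbit, Thomass\'e and
Watrigant~\cite{BBCTW} then obtained the analogue: the problem is $W[1]$-hard
when $K_{1,4}$, short cycles other than the triangle, and trees with two nearby
branching vertices are forbidden together.

Their proof is the only one of the full statement that we know. It starts from
\textsc{Grid Tiling} on a torus. Each tile becomes a gadget made of a cycle of
cliques and four pendant paths of cliques, with three types of adjacency. One
propagates a choice inside each gadget, then between gadgets, and finally looks
for the forbidden graphs in the cycles, in the paths and at their junctions.

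Later reductions of this kind concern other classes. Dvo\v{r}\'ak, Feldmann, Rai
and Rz\k{a}\.zewski~\cite{DFRR} use cycles of cliques and equality gadgets to
obtain running-time and approximation lower bounds in two larger classes, one
allowing $C_4$ and the other allowing $K_{1,4}$. Dreier, M\"ahlmann and
Siebertz~\cite{DMS26} adapt the tile gadgets to avoid large half graphs, and
their instances contain $C_4$.

\subsection{Our results}

In Section~\ref{sec:main}, we prove the theorem of~\cite{BBCTW} at full strength.
The only result we use is the $W[1]$-hardness of \textsc{Clique}.

Several ingredients come from~\cite{BBCTW}: joining two cliques by an inequality
(a half graph), closing a cycle of inequalities to force equality, spacing out
the branchings by long paths of cliques, and using the two directions of a cycle
to prevent large stars. Ordering pairs lexicographically is also a standard
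device, used for instance in the hardness proof of \textsc{Grid Tiling with}
$\le$~\cite[Chapter~14]{Cygan}.

Our contribution is to let two cycles \emph{share a path}, along which their two
values are compared lexicographically. The first cycle is unaffected by the
second, so its value is constant. It then has no effect on the second, whose
value is therefore constant too. Thus an ordinary path of cliques tests whether
two chosen vertices are adjacent, and its two ends have degree only three. This
removes \textsc{Grid Tiling}, the tile gadget with its propagation lemma, and the
different types of adjacency. Since all cliques obey the same rule, the forbidden
graphs can be excluded without distinguishing parts of the construction.

In Section~\ref{sec:sparse}, which is not needed for the main theorem, we apply
the same reduction to the bounded-degree problem used in~\cite{DFRR}, now
excluding both $C_4$ and $K_{1,4}$.

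\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. Graphs are finite and simple, and $\alpha(G)$ is the
largest size of an independent set of $G$. A graph is \emph{$H$-free} if none of
its induced subgraphs is isomorphic to $H$. A \emph{branching vertex} is a vertex
of degree at least three. Digraphs have \emph{nodes} and \emph{arcs}. Their
degrees, distances, walks and cycles ignore orientations unless we say
``directed''. Tuples of integers of the same length are compared
lexicographically.

\section{$W[1]$-hardness}

\subsection{Main reduction}\label{sec:main}

\begin{theorem}[{\cite[Theorem~2]{BBCTW}}]\label{thm:main}
Fix $p_1\ge4$ and $p_2\ge1$. Then \MIS, parameterized by the solution size, is
$W[1]$-hard in the class of graphs that have none of the following as an induced
subgraph:
\begin{itemize}
\item the star $K_{1,4}$;
\item a cycle $C_\ell$ with $4\le\ell\le p_1$;
\item a tree in which two branching vertices are at distance at most $p_2$.
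\end{itemize}
\end{theorem}

Set $p=\max\{p_1,p_2\}$. We reduce from \textsc{Clique}, which asks whether a
graph $G$ has $k$ pairwise adjacent vertices and is $W[1]$-hard with parameter
$k$~\cite{DF95}. We may assume that $V(G)=[n]$ and $k\ge3$.

\subsubsection{Construction}

Take $k$ disjoint directed cycles $Z_1,\dots,Z_k$ of length $2(k-1)$. Label every
second arc of $Z_i$, using each label of $[k]\setminus\{i\}$ once. For all $i<j$,
identify the arc of $Z_i$ labelled $j$ with the arc of $Z_j$ labelled $i$, tail
with tail and head with head. Every node now has degree three. Subdivide each arc
$p$ times, call the resulting digraph $D$, and keep the names $Z_i$ for the
subdivided cycles. Then $D$ has $k'=(3p+2)\binom k2$ nodes and maximum degree
three. Its cycles have length more than $p$, and its nodes of degree three are at
pairwise distance more than $p$.

We replace each node $x$ of $D$ by a clique $Q_x$, these cliques being disjoint
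(see Figure~\ref{fig:cycles}).
\begin{itemize}
\item If $x$ lies only on $Z_i$, then $Q_x$ consists of all $u=(u_i)$ with
$u_i\in V(G)$.
\item If $x$ lies on $Z_i$ and $Z_j$, with $i<j$, then $Q_x$ consists of all
$u=(u_i,u_j)$ with $u_iu_j\in E(G)$.
\end{itemize}
For $u\in Q_x$ and an arc $e$ incident with $x$, let $u[e]$ be the tuple of those
coordinates $u_i$ for which $e$ lies on $Z_i$, listed by increasing $i$. For every
arc $e=xy$, directed from $x$ to $y$, we
\[
\text{join } u\in Q_x \text{ to } v\in Q_y
\quad\text{if and only if}\quad u[e]>v[e].
\]
There are no other edges between cliques. The resulting graph $G'$ has at most
$k'n^2$ vertices and can be built in time polynomial in $n$ and $k$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  one/.style={draw,circle,inner sep=0pt,minimum size=4mm},
  two/.style={one,fill=black!25}]
\foreach \idx in {0,...,3} \node[two] (m\idx) at (1.1*\idx,0) {};
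\foreach \nm/\px/\py in {a1/-2.1/0.8,a2/-1/0.8,b1/-2.1/-0.8,b2/-1/-0.8,%
  c1/4.3/0.8,c2/5.4/0.8,d1/4.3/-0.8,d2/5.4/-0.8}
  \node[one] (\nm) at (\px,\py) {};
\foreach \src/\dst in {a1/a2,a2/m0,b1/b2,b2/m0,m0/m1,m1/m2,m2/m3,%
  m3/c1,c1/c2,m3/d1,d1/d2}
  \draw[->] (\src) -- (\dst);
\draw[->,dashed,rounded corners]
  (c2) -- (6.2,0.8) -- (6.2,1.5) -- (-2.9,1.5) -- (-2.9,0.8) -- (a1);
\draw[->,dashed,rounded corners]
  (d2) -- (6.2,-0.8) -- (6.2,-1.5) -- (-2.9,-1.5) -- (-2.9,-0.8) -- (b1);
\node at (-3.3,1.15) {$Z_i$};
\node at (-3.3,-1.15) {$Z_j$};
\node at (1.65,0.55) {$(u_i,u_j)$};
\node at (4.85,0.35) {$(u_i)$};
\node at (4.85,-0.35) {$(u_j)$};
\end{tikzpicture}
\caption{Two cycles and their shared path, shortened for the drawing. A white
node holds a clique of vertices of $G$, and a grey node holds a clique of ordered
edges of $G$.}
\label{fig:cycles}
\end{figure}

\subsubsection{Equivalence of solutions}

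\begin{lemma}\label{lem:equiv}
$G$ has a clique of size $k$ if and only if $G'$ has an independent set of
size~$k'$.
\end{lemma}

\begin{proof}
Given a clique $\{c_1,\dots,c_k\}$ of $G$, choose in each $Q_x$ the tuple whose
coordinate $u_i$ is $c_i$ for every $Z_i$ through $x$. The tuples $u,v$ chosen at
the ends of an arc $e$ satisfy $u[e]=v[e]$, so the $k'$ chosen tuples are
independent.

Conversely, an independent set of size $k'$ has exactly one vertex $u^x$ in each
$Q_x$, and $u^x[e]\le u^y[e]$ for every arc $e=xy$. We show by induction on $i$
that $u^x_i$ has the same value $c_i$ at all nodes $x$ of $Z_i$. Let $e=xy$ be an
arc of $Z_i$. Either coordinate $i$ comes first in $u^x[e]$ and $u^y[e]$, or it is
preceded by a coordinate $j<i$, on which the two tuples agree by induction. In
both cases $u^x_i\le u^y_i$. As $Z_i$ is a directed cycle, all these inequalities
are equalities.

Finally, for $i<j$, a node $x$ common to $Z_i$ and $Z_j$ has $u^x=(c_i,c_j)$.
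Hence $c_ic_j\in E(G)$, and $\{c_1,\dots,c_k\}$ is a clique of size $k$.
\end{proof}

\subsubsection{Structure of the obtained graph}

All the graphs listed in Theorem~\ref{thm:main} are triangle-free, so the next
lemma applies to each of them.

\begin{lemma}\label{lem:structure}
Let $F$ be a triangle-free induced subgraph of $G'$.
\begin{enumerate}
\item[(a)] For each arc $xy$ of $D$, at most one edge of $F$ joins $Q_x$ to $Q_y$.
\item[(b)] If $u\in V(F)\cap Q_x$, then $\deg_F(u)\le\deg_D(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e=xy$. Suppose that $uv$ and $u'v'$ are distinct edges of $F$ with
$u,u'\in Q_x$ and $v,v'\in Q_y$, named so that $u[e]\le u'[e]$. If $u=u'$, then
$uvv'$ is a triangle. Otherwise $u'[e]\ge u[e]>v[e]$, and $uu'v$ is a triangle.

(b) If $u$ is the only vertex of $F$ in $Q_x$, this follows from (a). Otherwise
$F$ has exactly one other vertex $u'$ in $Q_x$. By (a), it suffices to find a
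neighbor $y$ of $x$ such that $u$ has no neighbor in $V(F)\cap Q_y$. Let $i$ be
the least index with $u_i\ne u'_i$.
\begin{itemize}
\item If $u_i<u'_i$, let $e=xy$ be the arc of $Z_i$ leaving $x$. Every neighbor
$v\in Q_y$ of $u$ satisfies $v[e]<u[e]<u'[e]$.
\item If $u_i>u'_i$, let $e=yx$ be the arc of $Z_i$ entering $x$. Every neighbor
$v\in Q_y$ of $u$ satisfies $v[e]>u[e]>u'[e]$.
\end{itemize}
In both cases $uu'v$ is a triangle, so $v\notin V(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:equiv}, it remains to show that no listed graph is an induced
subgraph $F$ of $G'$. We use parts (a) and (b) of Lemma~\ref{lem:structure}.
\begin{enumerate}
\item[(i)] By (b), $F$ has maximum degree at most three, so it is not $K_{1,4}$.
\item[(ii)] Let $F$ be a cycle of length at least four. It is not contained in one
clique, so its edges between different cliques trace a non-empty closed walk in
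$D$. By (a), this walk repeats no arc. It therefore contains a cycle of $D$, and
$F$ has length more than $p$.
\item[(iii)] Let $F$ be a tree with distinct branching vertices $u\in Q_x$ and
$u'\in Q_{x'}$ at distance at most $p$. Then $x$ and $x'$ are at distance at most
$p$ in $D$, and both have degree three by (b), so $x=x'$. Thus
$V(F)\cap Q_x=\{u,u'\}$, and each of $u,u'$ has at least two neighbors in $F$
outside $Q_x$. So four edges of $F$ leave $Q_x$, whereas (a) allows only
three.\qedhere
\end{enumerate}
\end{proof}

Taking $p_1=p_2=|V(H)|$, we recover the consequence drawn in~\cite{BBCTW} for a
single forbidden graph.

\begin{corollary}
\MIS{} is $W[1]$-hard in $H$-free graphs whenever $H$ has an induced subgraph that
is $K_{1,4}$, a cycle of length at least four, or a tree with two branching
vertices.
\end{corollary}

\subsection{Sparse instances}\label{sec:sparse}

Two cycles need to meet only if their values constrain each other. Consider a
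graph $J$ on $[k]$ with $m$ edges and all degrees in $\{1,2,3\}$, together with a
relation $R_{ij}\subseteq[n]^2$ for each edge $ij$, $i<j$. An assignment
$c\in[n]^k$ \emph{violates} $ij$ if $(c_i,c_j)\notin R_{ij}$. Let $\nu$ be the
least number of edges violated by an assignment. Up to notation, this is the
problem \textsc{MCSI}$(3)$ of~\cite{DFRR}.

\begin{proposition}\label{prop:sparse}
From such an instance one can build, in polynomial time, a graph $G'$ in the class
of Theorem~\ref{thm:main} with the following properties, where $k'=(3p+2)m$. If
$\nu=0$, then $\alpha(G')=k'$, and in all cases $\alpha(G')\le k'-\nu/240$.
\end{proposition}

\begin{proof}
Color $J$ greedily with four colors and renumber its vertices by non-decreasing
color. A path of $J$ with increasing indices then has at most three edges.

Repeat the construction of Section~\ref{sec:main} with two changes. The cycle
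$Z_i$ initially has length $2\deg_J(i)$, possibly two, and its labels are the
neighbors of $i$ in $J$. At a node $x$ shared by $Z_i$ and $Z_j$, the clique $Q_x$
is a copy of $R_{ij}$. The digraph $D$ has $k'$ nodes and the same bounds on
degrees, cycle lengths and distances as before. Lemma~\ref{lem:structure} and
(i)--(iii) hold with the same proofs, so $G'$ is in the class. An assignment
violating no edge gives an independent set of size $k'$, as in
Lemma~\ref{lem:equiv}.

Now let $S$ be an independent set of size $k'-t$. It misses $t$ cliques $Q_x$,
whose nodes lie on at most $2t$ of the cycles $Z_h$. Call $i$ \emph{bad} if it can
be reached from the index $h$ of one of these cycles by an increasing path of $J$,
possibly of length zero. At most $2t(1+3+9+27)=80t$ indices are bad. If $i$ is not
bad, then $S$ meets every clique along $Z_i$, and no neighbor $j<i$ of $i$ is bad.
The induction of Lemma~\ref{lem:equiv} therefore defines $c_i$ for all such $i$,
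and no edge between two of them is violated. Choosing the remaining values
arbitrarily gives $\nu\le3\cdot80t$.
\end{proof}

In particular, $\nu\ge\varepsilon m$ implies
$\alpha(G')\le\bigl(1-\frac{\varepsilon}{240(3p+2)}\bigr)k'$. So the reduction
keeps the parameter linear and turns a constant gap into a constant gap.

\section{Conclusion and open problems}

Theorem~\ref{thm:main} follows from $k$ cycles of cliques that pairwise share a
path, with one rule for adjacency. We have not treated the two further
constructions of~\cite{BBCTW}, which exclude some graphs containing triangles,
such as the join of a vertex with the disjoint union of $K_1$, $K_2$ and $K_2$. It
would be interesting to know whether shared paths simplify those constructions as
well, and whether they yield new hard graphs $H$.

\end{document}
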